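\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\nS}{\nabla^{\cS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eqdef}{\stackrel{{\rm def.}}{=}}

\begin{document}

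\title[Holonomy of closed and spatially compact Lorentzian manifolds]{Holonomy algebras of closed and spatially compact Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which Lorentzian holonomy algebras occur on closed manifolds and which occur on globally hyperbolic manifolds with a compact Cauchy surface. The local classification contains two families of \emph{coupled} algebras, called types III and IV, in which the center of the screen holonomy is tied to a boost or to a null rotation. We first express the coupling as a differential system, which in type IV is the system for a parallel parabolic pair together with a cohomological condition. We then prove that no coupled algebra occurs on a closed manifold, whereas all the other algebras do. In particular, the restricted holonomy group of a closed Lorentzian manifold is a closed subgroup of the Lorentz group. Furthermore, we show that on a closed Ricci-flat manifold every parallel null line is locally spanned by a parallel vector field. Finally, we prove that a compact Cauchy surface also excludes type IV, and that it allows an algebra of type III exactly when the boost is coupled only to full unitary summands.
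\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Every Riemannian holonomy algebra is realized on a closed manifold. For the Ricci-flat entries of Berger's list this is the outcome of the work of Yau, Beauville and Joyce, see \cite{Joyce}. In Lorentzian signature the local problem is also solved. B\'erard-Bergery and Ikemakhen \cite{BBI} divided the indecomposable algebras preserving a null line into four types, Leistner \cite{Leistner} determined their orthogonal parts, and Galaev \cite{GalaevMetrics} realized all of them by local metrics. It is then natural to ask which of these algebras survive under global assumptions, see the surveys \cite{Baum,GalaevSurvey}. Globally hyperbolic examples were constructed in \cite{BaumMuller,Bazaikin}, those of the second reference including the \emph{coupled} types III and IV, with no compactness imposed on the Cauchy surface. Circle bundles provide closed examples of the uncoupled types I and II, as well as complete examples of type IV \cite{LaerzI,Schliebner}. The closest result in the opposite direction is due to L\"arz \cite{LaerzII}, who classified the holonomy representations that occur when the foliation orthogonal to a parallel null vector field has a compact leaf with finite fundamental group. Other aspects of closed and spatially compact manifolds with a parallel null direction are studied in \cite{AGK,BLL,HK,LeistnerSchliebner,MehidiZeghib}. To our knowledge, it has remained open whether the coupled types occur on closed manifolds. The goal of this article is to settle this question, and with it the realization problem for closed and for spatially compact manifolds.

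Our starting point is the method of Murcia and Shahbazi \cite{MurciaShahbazi}. Following \cite{CLS}, they replace a parallel spinor on a Lorentzian four-manifold by a \emph{parabolic pair} $(u,[l])$ of one-forms satisfying $\nabla u=0$ and $\nabla l=\kappa\otimes u$. On a compact Cauchy surface the form $u$ defines a foliation whose leaves are all compact or all dense, and they use the commuting vector fields tangent to the leaves to obtain a classification. We observe in Proposition \ref{prop:coupled} that holonomy of type IV is governed by the same equations, with $\dd\kappa$ prescribed to be a combination of Ricci forms of the screen bundle. Type III is the analogous condition on the recurrence form of $u$. The leaves need no longer be flat, but they are Ricci-flat in the coupled directions. The vector fields tangent to them need no longer commute, but they do preserve the null lines. We show that these two properties suffice.

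Our first result is Theorem \ref{thm:affine}, which states that on a closed manifold a parallel null line contained in the kernel of the Ricci tensor is locally spanned by a parallel vector field. This excludes type III. Our next result is Theorem \ref{thm:typeIV}, which excludes type IV on closed and on spatially compact manifolds. Type III does occur with compact Cauchy surfaces, and Theorem \ref{thm:typeIII} gives the only obstruction. The resulting classification is Theorem \ref{thm:classification}. No completeness, analyticity or energy condition is assumed, and the leaves are not required to be compact. B\'erard-Bergery and Ikemakhen \cite{BBI} showed that a restricted Lorentzian holonomy group need not be closed. By Corollary \ref{cor:closed}, this cannot happen on a closed manifold.

The main difficulty on a closed manifold is that the null lines may be dense and the flow along them may shear. We control the shear in Lemma \ref{lemma:shear} by sliding segments of null lines along the leaves. This device is modelled on the ribbon argument of Moncrief and Isenberg \cite{MoncriefIsenberg} for Cauchy horizons, and it uses the transverse parallelism of a Riemannian flow \cite{Molino}. For parallel null vector fields, the dynamics of the null flow was previously investigated in \cite{MehidiZeghib}.

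\subsection{Outline of the paper}

Section \ref{sec:general} recalls the local classification and translates the coupled types into differential equations. Section \ref{sec:flow} studies the null flow and derives a divergence theorem along the leaves. Section \ref{sec:obstructions} proves the three obstructions. Finally, Section \ref{sec:classification} realizes the remaining algebras and states the classification.

\subsection{Conventions}

Manifolds are smooth and connected, and $(M,g)$ has dimension $n+2$ and signature $(-,+,\dots,+)$. \emph{Closed} means compact without boundary. \emph{Spatially compact} means globally hyperbolic with a compact Cauchy surface $\Sigma$, which we take to be smooth and spacelike \cite{BernalSanchez}. Both properties, as well as the holonomy algebra, are preserved by finite covers. We set:
\begin{equation*}
R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}\, ,\qquad R(A,B,A',B')=g(R(A,B)A',B')\, .
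\end{equation*}

\section{Parallel null lines on Lorentzian manifolds}
\label{sec:general}

In this section we collect the curvature identities implied by a parallel null line and we describe the coupled holonomy algebras in terms of differential forms.

\subsection{General theory}

Suppose that $(M,g)$ carries a parallel null line bundle. After passing to a double cover, it is spanned by a vector field $V$. We set $u\eqdef g(V,\cdot)$. We refer to the maximal integral curves of $V$ as \emph{null lines}, and to the maximal integral manifolds of $V^{\perp}$ as \emph{leaves}. Choose a null vector field $Z$ with $u(Z)=1$. The \emph{screen bundle} $\cS\eqdef\{V,Z\}^{\perp}\cong V^{\perp}/\RR V$ inherits a positive definite metric $\langle\cdot,\cdot\rangle$ and a metric connection $\nS$, with curvature $R^{\cS}$. There exist a one-form $\omega$ and an $\cS$-valued one-form $\cB$ such that:
\begin{equation}
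\label{eq:structure}
\nabla V=\omega\otimes V\, ,\qquad \nabla Z=-\omega\otimes Z+\cB\, ,\qquad \nabla Y=\nS Y-\langle\cB,Y\rangle\, V\, ,
\end{equation}
for every $Y\in\Gamma(\cS)$. Throughout, $\dv Y$ denotes the trace of $\nS Y$ over $\cS$. The local quotient of a leaf by its null lines is a Riemannian manifold whose Levi-Civita connection is induced by $\nS$. Note that $\dd\omega$ does not depend on the choice of $V$.

\begin{lemma}
\label{lemma:curvature}
The following identities hold:
\begin{gather}
\label{eq:RV}
R(V,A,\cdot,\cdot)=u(A)\,\dd\omega\, ,\qquad \dd\omega\wedge u=0\, ,\qquad R^{\cS}(V,\cdot)=0\, ,\qquad \Ric(V,\cdot)=\iota_V\dd\omega\, ,\\
\label{eq:nablaVR}
(\nabla_VR)(A,B,\cdot,\cdot)=u(B)\,\nabla_A\dd\omega-u(A)\,\nabla_B\dd\omega\, .
\end{gather}
\end{lemma}

\begin{proof}
We have $R(A,B)V=\dd\omega(A,B)V$. Pair symmetry, the first Bianchi identity and a trace give, respectively, the first, second and fourth equations in \eqref{eq:RV}. The second one says that $\dd\omega$ vanishes on $V^{\perp}\times V^{\perp}$, so the first one implies the third. Differentiating the first equation we obtain $(\nabla_AR)(V,B,\cdot,\cdot)=u(B)\nabla_A\dd\omega$, and \eqref{eq:nablaVR} follows from the second Bianchi identity.
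\end{proof}

\begin{definition}
The parallel null line bundle is \emph{affine} if $\iota_V\dd\omega=0$ or, equivalently, if $\Ric(V,\cdot)=0$.
\end{definition}

\subsection{Lorentzian holonomy algebras}

The stabilizer of a null line in $\so(1,k+1)$ is $(\RR\oplus\so(k))\ltimes\RR^k$. We write its elements as triples $(a,T,x)$, consisting of a boost, a rotation and a null rotation. The local classification reads as follows.

\begin{theorem}[\cite{Wu,DiScalaOlmos,BBI,Leistner}]
\label{thm:local}
The holonomy algebra of a Lorentzian manifold is the direct sum of a Riemannian holonomy algebra and a \emph{Lorentzian summand}. The latter is the zero algebra on a timelike line, or $\so(1,k)$ with $k\geq 1$, or one of the following, where $k\geq1$ and $\frg\subset\so(k)$ is a Riemannian holonomy algebra:
\begin{itemize}
\item Type I: $(\RR\oplus\frg)\ltimes\RR^k$.
\item Type II: $\frg\ltimes\RR^k$.
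\item Type III: $\{(\varphi(T),T,x) : T\in\frg,\ x\in\RR^k\}$, where $\varphi\colon\frg\to\RR$ is a non-zero linear map vanishing on $[\frg,\frg]$.
\item Type IV: $\{(0,T,x+\psi(T)) : T\in\frg,\ x\in\RR^m\}$, where $0<m<k$, $\frg\subset\so(m)$, and $\psi\colon\frg\to\RR^{k-m}$ is a surjective linear map vanishing on $[\frg,\frg]$.
\end{itemize}
\end{theorem}

\noindent
We assign to $(M,g)$ the type of its Lorentzian summand. By the theorem of de Rham, $\frg$ is a direct sum of ideals $\frg_j$. Each of them acts irreducibly on one summand of an orthogonal decomposition of $\RR^k$ and trivially on the others. The center of $\frg_j$ is either trivial or spanned by a complex structure $J_j$, in which case $\frg_j\subset\fru(k_j)$ and $2k_j$ is the dimension of the corresponding summand. In type III we say that $\frg_j$ is \emph{coupled} if $\varphi(\frg_j)\neq0$.

\subsection{Coupled holonomy and parabolic pairs}

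Given a parallel subbundle $\cS_j\subset\cS$ with a parallel complex structure $J_j$, which we extend by zero to $\cS$, we define its \emph{Ricci form} as the closed two-form:
\begin{equation*}
\rho_j(A,B)\eqdef\frac12\sum_a R(A,B,e_a,J_je_a)\, ,
\end{equation*}
where $\{e_a\}$ is an orthonormal basis of $\cS_j$.

\begin{proposition}
\label{prop:coupled}
Let $(M,g)$ be of type III or IV. After passing to a finite cover, there exist a parallel null line bundle $\RR V$ and a parallel orthogonal splitting $\cS=\cS_0\oplus\cS_1\oplus\dots\oplus\cS_r$, with $\cS_0$ flat and with parallel complex structures $J_j$ on some of the other summands, as well as constants $c_j$, such that $c_1\neq0$, $\rho_1\not\equiv0$ and the following holds.
\begin{enumerate}
\item In type III we have $\dd\omega=\sum_jc_j\rho_j$. Any coupled ideal can be chosen to be the holonomy algebra of $\cS_1$.
\item In type IV we have $\omega=0$, and there exist a unit section $l$ of $\cS_0$ and a one-form $\kappa$ satisfying:
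\begin{equation}
\label{eq:parabolic}
\nabla V=0\, ,\qquad \nabla l=\kappa\otimes V\, ,\qquad \dd\kappa=\sum_jc_j\rho_j\, .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The holonomy algebra $\frh$ contains a non-zero null rotation, so it preserves exactly one null line. The full holonomy group normalizes $\frh$ and hence preserves this line. In this proof $\frg\subset\so(n)$ denotes the whole rotational part of $\frh$, including the Riemannian summand, and we extend $\varphi$ and $\psi$ by zero. The holonomy group permutes the irreducible summands of $\frg$ and the finite set $\{\pm J_j\}$. On a finite cover it therefore preserves each summand, each $J_j$ and the time orientation. This gives the splitting, with $\cS_0$ corresponding to the space $E_0$ of vectors fixed by $\frg$.

A linear functional on $\frg$ vanishing on $[\frg,\frg]$ is a combination of the functionals $T\mapsto\operatorname{tr}(J_jT)$. Since the curvature takes values in $\frh$, we obtain (1). Moreover, $\rho_j\not\equiv0$ by the Ambrose--Singer theorem, because $J_j\in\frg$.

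In type IV, let $E\subset E_0$ be the subspace orthogonal to $\frh\cap\RR^n$. The $E$-component of the null rotation of an element of $\frh$ with rotational part $T$ is $\psi(T)$. Consider an element of the holonomy group which rescales $V$ by $\lambda>0$ and acts on the screen by $O\in\mathrm{O}(n)$. Then $O$ preserves $E$. The images of the elements of $\frg$ are orthogonal to $E$, so the fact that this element normalizes $\frh$ gives:
\begin{equation*}
\psi(OTO^{-1})=\lambda\, O\psi(T)\, ,\qquad T\in\frg\, .
\end{equation*}
Order the summands so that $\psi(J_1)\neq0$ and take $T=J_1$. We find $\lambda=1$ and $O\psi(J_1)=\psi(J_1)$. Hence $V$ can be chosen parallel, and $\psi(J_1)/\vert\psi(J_1)\vert$ defines an $\nS$-parallel section $l$. Thus $\nabla l=\kappa\otimes V$ and $R(A,B)l=\dd\kappa(A,B)V$. Up to sign, $\dd\kappa$ equals $\langle\psi(R^{\cS}),l\rangle$, which gives (2) with $c_1\neq0$.
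\end{proof}

\begin{remark}
The first two equations in \eqref{eq:parabolic} say that $(u,[l^{\flat}])$ is a parallel parabolic pair in the sense of \cite{CLS,MurciaShahbazi}. The third one makes a combination of Chern forms of the screen bundle exact, with primitive $\kappa$.
\end{remark}

\noindent
From now on we write $J=J_1$ and $\rho=\rho_1$.

\begin{lemma}
\label{lemma:coupled}
In both cases of Proposition \ref{prop:coupled} the null line bundle is affine, and the curvature $R^{\cS_j}(A,X)$ vanishes whenever $X\in V^{\perp}$ is orthogonal to $\cS_j$. Furthermore, there exists $\nu\in\Gamma(\cS_1)$ such that:
\begin{equation}
\label{eq:nu}
\rho=\nu^{\flat}\wedge u\, ,\qquad \sum_aR(e_a,A,Y,e_a)=\langle\nu,JY\rangle\,u(A)\, ,
\end{equation}
for every vector $A$ and every $Y\in V^{\perp}$, where $\{e_a\}$ is an orthonormal basis of $\cS_1$.
\end{lemma}

\begin{proof}
Since $R^{\cS}(V,\cdot)=0$, we have $\iota_V\rho_j=0$ and hence $\iota_V\dd\omega=0$. For $Y,W\in\cS_j$ and $X\in V^{\perp}$ orthogonal to $\cS_j$, we compute:
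\begin{equation*}
R(A,X,Y,W)=-R(A,Y,W,X)-R(A,W,X,Y)=0\, ,
\end{equation*}
because $R^{\cS}$ preserves the splitting. Next, $\sum_jc_j\rho_j$ vanishes on $V^{\perp}\times V^{\perp}$. In type III this follows from \eqref{eq:RV}. In type IV it follows from:
\begin{equation*}
\dd\kappa(Y,W)=R(Y,W,l,Z)=R(l,Z,Y,W)=0\, ,\qquad Y,W\in\cS\, ,
\end{equation*}
where the last equality is the case $X=l$ of the previous computation, together with flatness of $\cS_0$. Since $\rho_j$ annihilates $\cS_1$ for $j\neq1$, and $c_1\neq0$, the form $\rho$ vanishes on $V^{\perp}\times V^{\perp}$. This gives the first equation in \eqref{eq:nu}.

For $Y\in\cS_1$, the Bianchi identity and $[R^{\cS},J]=0$ yield:
\begin{equation*}
2\rho(A,Y)=-\sum_a\big(R(A,e_a,Je_a,Y)+R(A,Je_a,Y,e_a)\big)=2\sum_aR(e_a,A,JY,e_a)\, .
\end{equation*}
Replacing $Y$ by $JY$ we obtain the second equation in \eqref{eq:nu}. If $Y\in V^{\perp}$ is orthogonal to $\cS_1$, both of its sides vanish.
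\end{proof}

\section{The null flow and the leaves}
\label{sec:flow}

In this section $(M,g)$ is closed or spatially compact and carries an affine parallel null line bundle. Our aim is a divergence theorem for screen vector fields that are parallel along the null lines.

\subsection{General considerations}

We set $K=M$ in the closed case and $K=\Sigma$ in the spatially compact case. In the latter, every null line is an inextendible causal curve and therefore meets $\Sigma$. We then choose $Z$ so that $\cS\vert_{\Sigma}=T\Sigma\cap V^{\perp}$. In both cases $K$ is compact, sections of $\cS$ are tangent to $K$, and $u$ restricts to a nowhere vanishing one-form defining a foliation of $K$. Boundedness always refers to the Riemannian metric for which $V$ and $Z$ are orthonormal and orthogonal to $(\cS,\langle\cdot,\cdot\rangle)$.

\begin{definition}
A \emph{normalization} $(U,f)$ consists of a non-empty open set $U\subset M$ which is a union of null lines, and a smooth positive function $f$ on $U$, bounded on $U\cap K$, such that $\nabla_V(fV)=0$. It is \emph{parallel} if $U$ is a union of leaves and $\nabla_X(fV)=0$ for every $X\in V^{\perp}$.
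\end{definition}

\noindent
Given a normalization, we write:
\begin{equation*}
V_0=fV\, ,\qquad Z_0=f^{-1}Z\, ,\qquad u_0=fu\, ,\qquad \omega_0=\omega+\dd\log f\, ,
\end{equation*}
so that $\nabla V_0=\omega_0\otimes V_0$ and $\dd u_0=\omega_0\wedge u_0$. If the normalization is parallel, there is a function $h\in C^{\infty}(U)$ such that:
\begin{equation}
\label{eq:h}
\omega_0=h\,u_0\, ,\qquad \dd u_0=0\, ,\qquad \dd\omega=\dd h\wedge u_0\, .
\end{equation}

\subsection{The shear of the null flow}
\label{subsec:shear}

Assume in this subsection that $M$ is closed, and fix a normalization $(U,f)$. Since $V$ is complete and $f$ is bounded, $V_0$ has a complete flow $\Phi_t$ on $U$. This flow preserves the volume of $g$, because the divergence of $V_0$ is $\omega_0(V_0)=0$.

Set $b\eqdef\cB(V)$. For $p\in U$ we define the \emph{shear} $w_t=w_t(p)$ as the section of $\cS$ along $t\mapsto\Phi_t(p)$ determined by:
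\begin{equation*}
\nS_t w_t=b\, ,\qquad w_0=0\, .
\end{equation*}
If $X$ is an $\nS$-parallel section along this curve, then \eqref{eq:structure} shows that the following vector fields are $\nabla$-parallel along it:
\begin{equation}
\label{eq:parallelframe}
\tilde X=X+\langle w_t,X\rangle V_0\, ,\qquad \tilde Z=Z_0-w_t-\tfrac12\vert w_t\vert^2V_0\, .
\end{equation}

\begin{lemma}
\label{lemma:shear}
For every $L>0$ there exists a constant $C_L$ such that:
\begin{equation*}
\vert w_t(p)\vert\leq\frac tL+C_L\left(\frac1{f(p)}+\frac1{f(\Phi_t(p))}\right)\, ,
\end{equation*}
for all $p\in U$ and $t>0$.
\end{lemma}

\begin{proof}
The unit sphere bundle of $\cS$ is compact. On it, let $\hat V$ be the $\nS$-horizontal lift of $V$, and let $\hat X$ be the vector field whose value at $x$ is the horizontal lift of $x$. Using \eqref{eq:structure} and $R^{\cS}(V,\cdot)=0$, we obtain:
\begin{equation*}
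[\hat V,\hat X]_x=-\big(\langle b,x\rangle+\omega(x)\big)\,\hat V_x\, .
\end{equation*}
Hence the flow $\Psi_s$ of $\hat X$ maps oriented orbits of $\hat V$ to oriented orbits of $\hat V$.

Let $x_v$ be a unit $\nS$-parallel section along $\Phi_v(p)$. Set $x(s,v)=\Psi_s(x_v)$ and let $c(s,v)\in M$ be its base point. Then $\partial_sc=x$, the section $x$ is $\nS$-parallel in both variables, and $\partial_vc$ is a positive multiple of $V$. Since $\iota_V\dd\omega=0$, the pull-back of $\RR V$ by $c$ is flat. It thus has a parallel section $N=mV$ with $m(0,v)=f(\Phi_v(p))$, and $\partial_s\log m=-\omega(x)$. Write:
\begin{equation*}
\partial_vc=j\,N\, ,\qquad \nabla x=-\beta\otimes N\, ,\qquad \beta\eqdef m^{-1}\langle c^{\ast}\cB,x\rangle\, ,
\end{equation*}
where $j>0$ and $j(0,v)=1$. The connection has no torsion, so $\partial_sj=-\beta(\partial_v)$. Moreover, $\dd\beta=0$, because $R(V,x)=0$ by \eqref{eq:RV}. Consequently, the positive function $\tau(s)=\int_0^tj(s,v)\,\dd v$ satisfies:
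\begin{equation*}
\tau(0)=t\, ,\qquad \tau'(0)=-\langle w_t,x_t\rangle\, ,\qquad \tau''(s)=\beta(\partial_s)\vert_{(s,0)}-\beta(\partial_s)\vert_{(s,t)}\, .
\end{equation*}
Since $\omega$ and $\cB$ are bounded, there is a constant $C$ with $\vert\beta(\partial_s)\vert\leq Ce^{C\vert s\vert}/f(\Phi_v(p))$. Choose $x_t$ in the direction of $w_t$. The claim then follows from Taylor's formula and $\tau(L)>0$.
\end{proof}

\noindent
By the Poincar\'e recurrence theorem, almost every $p\in U$ is \emph{recurrent}, that is, $\Phi_{t_i}(p)\to p$ for some sequence $t_i\to\infty$. Since $L$ is arbitrary in Lemma \ref{lemma:shear}, along such a sequence we have:
\begin{equation}
\label{eq:sublinear}
\vert w_{t_i}(p)\vert=o(t_i)\, .
\end{equation}

\subsection{A divergence theorem}

We return to the general case, in which $(M,g)$ is closed or spatially compact.

\begin{proposition}
\label{prop:divergence}
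Let $(U,f)$ be a parallel normalization and let $Y\in\Gamma(\cS\vert_U)$ satisfy $\nS_VY=0$. Suppose that $Y$ and $\dv Y$ are bounded on $U\cap K$ and that $\dv Y\geq0$. Then $\dv Y=0$ on $U\cap K$.
\end{proposition}

\begin{proof}
The leaves of the foliation of $K$ are complete and $U\cap K$ is a union of them. Hence the bounded vector field $Y$ has a complete flow on $U\cap K$. Let $\mu$ be a smooth density of finite mass on $U\cap K$ for which the divergence of $Y$ is bounded. The flow preserves the total mass. Differentiating at time zero, by dominated convergence, we find that this divergence has zero integral.

If $K=\Sigma$, take $\mu=\vert u_0\wedge\mathrm{vol}_{\cS}\vert$, which has finite mass because $f$ is bounded. Since $\dd u_0=0$, the divergence of $Y$ with respect to $\mu$ is $\dv Y$, and the result follows.

If $K=M$, let $\mu$ be the volume density of $g$. By \eqref{eq:structure}, the divergence of $Y$ is then $\dv Y-\langle b,Y\rangle$. Since $Y$ is parallel along the null lines, we have:
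\begin{equation*}
\frac1t\int_0^t\langle b,Y\rangle(\Phi_v(p))\,\dd v=\frac1t\langle w_t(p),Y\rangle\, .
\end{equation*}
By Birkhoff's theorem the left-hand side converges almost everywhere, and by \eqref{eq:sublinear} the limit is zero. Therefore $\int_U\langle b,Y\rangle\,\mu=0$, whence $\int_U\dv Y\,\mu=0$.
\end{proof}

\begin{corollary}
\label{cor:noaffine}
Let $(U,f)$ be a parallel normalization and let $E$ be a unit section of $\cS\vert_U$ which is $\nS$-parallel along the leaves. If $\dd\omega(E,Z_0)$ is a constant $a$, then $a=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:h} we have $V(h)=0$ and $E(h)=a$. Apply Proposition \ref{prop:divergence} to $Y=a\arctan(h)\,E$, for which $\dv Y=a^2/(1+h^2)$.
\end{proof}

\section{Obstructions to coupled holonomy}
\label{sec:obstructions}

In this section we exclude the coupled algebras. In the first two cases the second Bianchi identity makes a component of the curvature, or of its derivative, grow linearly in a parallel frame, and we compare this growth with what compactness allows.

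\subsection{Type III on closed manifolds}

\begin{theorem}
\label{thm:affine}
Let $(M,g)$ be a closed Lorentzian manifold with a parallel null line bundle contained in the kernel of the Ricci tensor. Then this line bundle is flat, so it is locally spanned by a parallel vector field. In particular, no closed Lorentzian manifold is of type III.
\end{theorem}

\begin{proof}
The line bundle is affine, so $\dd\omega=\sigma^{\flat}\wedge u$ for a section $\sigma$ of $\cS$. Suppose that $U=\{\sigma\neq0\}$ is not empty. From $\iota_V\dd\omega=0$ we obtain $\mathcal{L}_V\dd\omega=0$, and since $\nabla V=\omega\otimes V$ this is the same as $\nabla_V\dd\omega=0$. In other words:
\begin{equation*}
\nS_V\sigma+\omega(V)\sigma=0\, .
\end{equation*}
Hence $(U,f)$ is a normalization for $f=\vert\sigma\vert$. We set $\sigma_0=\sigma/f$, so that $\dd\omega=\sigma_0^{\flat}\wedge u_0$. Since $R(V,X)=0$ for $X\in V^{\perp}$, we also have $\nabla^2_{V,X}\dd\omega=\nabla^2_{X,V}\dd\omega=0$.

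Let $p\in U$ be recurrent and let $X,Y,W$ be $\nS$-parallel unit sections along $\Phi_t(p)$. Consider the parallel vector fields \eqref{eq:parallelframe}. Equation \eqref{eq:nablaVR} gives:
\begin{equation*}
\frac{\dd}{\dd t}R(\tilde X,\tilde Z,\tilde Y,\tilde W)=0\, ,\qquad \frac{\dd}{\dd t}R(\tilde X,\tilde Z,\tilde Y,\tilde Z)=(\nabla_{\tilde X}\dd\omega)(\tilde Y,\tilde Z)\, .
\end{equation*}
By the previous paragraph, the last expression is a constant $\Lambda=(\nabla_X\dd\omega)(Y,Z_0)\vert_p$. On the other hand, expanding with the first equation in \eqref{eq:RV}, we find:
\begin{align*}
R(\tilde X,\tilde Z,\tilde Y,\tilde W)&=R(X,Z_0-w_t,Y,W)\, ,\\
R(\tilde X,\tilde Z,\tilde Y,\tilde Z)&=R(X,Z_0-w_t,Y,Z_0-w_t)+\langle w_t,X\rangle\langle\sigma_0,Y\rangle+\langle w_t,Y\rangle\langle\sigma_0,X\rangle\, .
\end{align*}
Evaluate these equations at the return times $t=t_i$, at which $Z_0$ is bounded. The first one shows that $R(X,w_t,Y,W)=O(1)$, uniformly in $X$, $Y$ and $W$. Hence $R(X,w_t,Y,w_t)=O(\vert w_t\vert)$, and the second one yields:
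\begin{equation*}
\Lambda\,t_i=O(1+\vert w_{t_i}\vert)\, .
\end{equation*}
By \eqref{eq:sublinear}, $\Lambda=0$. The remaining components of $\nabla_X\dd\omega$ vanish identically, and recurrent points are dense in $U$. Therefore $\nabla_X\dd\omega=0$ for every $X\in V^{\perp}$ on the closure of $U$, and hence on all of $M$.

It follows that $U$ is a union of leaves and that $\nS_X\sigma_0+\omega_0(X)\sigma_0=0$ for $X\in V^{\perp}$. As $\sigma_0$ has unit length, both terms vanish. Thus $(U,f)$ is a parallel normalization and $E=\sigma_0$ is parallel along the leaves, with $\dd\omega(E,Z_0)=1$. This contradicts Corollary \ref{cor:noaffine}, so $\dd\omega=0$.

In type III the line bundle is affine by Lemma \ref{lemma:coupled}, and it is not flat because $\varphi\neq0$. This proves the last statement.
\end{proof}

\subsection{Type IV}

Assume in this subsection that $(M,g)$ is closed or spatially compact and that we are in case (2) of Proposition \ref{prop:coupled}. Now $V$ is parallel, so $R(V,\cdot)=0$ and $\nabla_VR=0$. We can therefore define the partial Ricci tensor:
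\begin{equation*}
\mathrm{r}(A,B)\eqdef\sum_aR(e_a,A,B,e_a)\, ,
\end{equation*}
where $\{e_a\}$ is an orthonormal basis of $\cS_1$. Its covariant derivatives are the corresponding traces of those of $R$. In particular, $\nabla_V\mathrm{r}=0$.

Since $\rho=\nu^{\flat}\wedge u$ and $u$ are closed, $\langle\nS_X\nu,Y\rangle$ is symmetric in $X,Y\in V^{\perp}$. As $\nu$ is a section of $\cS_1$, this implies:
\begin{equation}
\label{eq:nuinvariant}
\nS_V\nu=0\, ,\qquad \nS_l\nu=0\, ,\qquad \dd\vert\nu\vert^2(X)=2\langle\nS_{\nu}\nu,X\rangle\, ,\qquad X\in V^{\perp}\, .
\end{equation}

\begin{lemma}
\label{lemma:drift}
There is a constant $C$ such that $\vert\nu(\dv\nu)\vert\leq C\,\vert\nS_{\nu}\nu\vert$ on $K$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:parabolic} give $R(l,A,\cdot,\cdot)=u(A)\,\dd\kappa$. In particular, $R(l,X)=0$ for $X\in V^{\perp}$. Arguing as in Lemma \ref{lemma:curvature}, we obtain:
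\begin{equation*}
(\nabla_lR)(A,B,\cdot,\cdot)=u(B)\,\nabla_A\dd\kappa-u(A)\,\nabla_B\dd\kappa\, .
\end{equation*}
The forms $\rho_j$ with $j\neq1$, and their covariant derivatives, annihilate $\cS_1$. Taking the trace over $\cS_1$ we thus find $\nabla_l\mathrm{r}=-c_1(\dv\nu)\,u\otimes u$. Since $R(l,X)=0$ and $\nabla l\in\RR V$, we deduce:
\begin{equation}
\label{eq:lXr}
\nabla^2_{l,X}\mathrm{r}=-c_1\,X(\dv\nu)\,u\otimes u\, ,\qquad X\in V^{\perp}\, .
\end{equation}
By the same commutation and \eqref{eq:nuinvariant}, the restriction of $\nS\nu$ to $V^{\perp}$ is parallel along $l$ and along $V$. As $[l,\nu]\in\RR V$, both $\nu(\dv\nu)$ and $\vert\nS_{\nu}\nu\vert$ are constant along the integral curves of $l$.

Let $\gamma(t)$ be such a curve in $K$. It is defined for all $t$. Let $A(t)$ be the parallel transport of $Z$ along $\gamma$. Then $A=Z-z$ modulo $V$, where $z$ is the section of $\cS$ along $\gamma$ with $z(0)=0$ and $\nS_tz=\cB(l)$. Hence $\vert z(t)\vert\leq t\max_K\vert\cB(l)\vert$. Set $F(t)=(\nabla_{\nu}\mathrm{r})(A,A)$. By \eqref{eq:lXr} we have:
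\begin{equation*}
F(t)=F(0)-c_1\,t\;\nu(\dv\nu)\, .
\end{equation*}
On the other hand, differentiating the second equation in \eqref{eq:nu} gives $(\nabla_{\nu}\mathrm{r})(B,Y)=\langle\nS_{\nu}\nu,JY\rangle\,u(B)$ for every $B$ and every $Y\in V^{\perp}$. Therefore:
\begin{equation*}
F(t)=(\nabla_{\nu}\mathrm{r})(Z,Z)-2\langle\nS_{\nu}\nu,Jz\rangle\, .
\end{equation*}
The first term is bounded on $K$. Dividing by $t$ and letting $t\to\infty$ proves the claim, since $c_1\neq0$.
\end{proof}

\begin{lemma}
\label{lemma:nuparallel}
The section $\nu$ is $\nS$-parallel along the leaves.
\end{lemma}

\begin{proof}
On the local quotients of the leaves by the null lines, $\nu$ is dual to a closed one-form. The Ricci curvature of these quotients in the direction of $\nu$ is $\mathrm{r}(\nu,\nu)$, which vanishes by \eqref{eq:nu}. Set $q=\vert\nu\vert^2$. The Bochner formula, Lemma \ref{lemma:drift} and \eqref{eq:nuinvariant} give, at the points of $K$:
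\begin{equation}
\label{eq:bochner}
\Delta q=2\vert\nS\nu\vert^2+2\nu(\dv\nu)\geq2\vert\nS\nu\vert^2-C\vert\dd q\vert\, ,
\end{equation}
where all derivatives are taken along the leaves. By the strong maximum principle, $q$ is constant on every leaf of $K$ on which it attains a maximum.

The foliation of $K$ is defined by a closed nowhere vanishing one-form. Its leaves are therefore either all compact or all dense, according to whether the group of periods is cyclic or not. In the first case $q$ is constant on each leaf. In the second case $q$ is constant on the leaf through a point where it attains its maximum over $K$, and hence on $K$. In both cases \eqref{eq:bochner} shows that $\nS_X\nu=0$ on $K$ for $X\in V^{\perp}$. This condition propagates along the null lines, all of which meet $K$.
\end{proof}

\begin{theorem}
\label{thm:typeIV}
No closed or spatially compact Lorentzian manifold is of type IV.
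\end{theorem}

\begin{proof}
Otherwise we may assume that we are in case (2) of Proposition \ref{prop:coupled}. By Lemma \ref{lemma:nuparallel} we have $\nS\nu=u\otimes\xi$ for a section $\xi$ of $\cS_1$. Since $\dd u=0$, we obtain:
\begin{equation*}
R^{\cS}(X,Z)\nu=\nS_X\xi\, ,\qquad X\in V^{\perp}\, .
\end{equation*}
Taking $X=V$ shows that $\nS_V\xi=0$. Using \eqref{eq:nu}, we compute:
\begin{equation*}
-\vert\nu\vert^2=\mathrm{r}(Z,J\nu)=\sum_a\langle JR^{\cS}(e_a,Z)\nu,e_a\rangle=\dv(J\xi)\, .
\end{equation*}
Proposition \ref{prop:divergence}, applied to the normalization $(M,1)$ and to $Y=-J\xi$, shows that $\nu=0$ on $K$. Since $\nS_V\nu=0$, it vanishes on $M$. This contradicts $\rho\not\equiv0$.
\end{proof}

\subsection{Type III on spatially compact manifolds}

Let $\frg\subsetneq\fru(k)$ be an irreducible Riemannian holonomy algebra containing $J$. By Berger's list, $k\geq2$ and $\frg$ is the holonomy algebra of an irreducible Hermitian symmetric space. Let $R_{\circ}$ be the curvature tensor of its compact form, normalized so that its Ricci tensor is the metric. The values of $R_{\circ}$ span $\frg$. Denote by $\mathcal{P}(\frg)$ the space of linear maps $P\colon\RR^{2k}\to\frg$ satisfying:
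\begin{equation*}
\langle P(X)Y,W\rangle+\langle P(Y)W,X\rangle+\langle P(W)X,Y\rangle=0\, .
\end{equation*}
We use the following result of Galaev \cite{GalaevP}. If $\frg\subset\so(m)$ is the holonomy algebra of an irreducible symmetric space and differs from $\so(m)$, $\fru(m/2)$ and $\mathfrak{sp}(m/4)\oplus\mathfrak{sp}(1)$, then the contraction $P\mapsto\sum_aP(e_a)e_a$ is injective on $\mathcal{P}(\frg)$.

\begin{lemma}
\label{lemma:algebra}
For $\frg\subsetneq\fru(k)$ as above, the following holds.
\begin{enumerate}
\item Every element of $\mathcal{P}(\frg)$ equals $R_{\circ}(\cdot,y)$ for a unique $y\in\RR^{2k}$, and every Ricci-flat algebraic curvature tensor with values in $\frg$ vanishes.
\item If an endomorphism $L$ satisfies $R_{\circ}(LX,Y)+R_{\circ}(X,LY)=0$ for all $X,Y$, then $L\in\RR J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R'$ is an algebraic curvature tensor with values in $\frg$, then $R'(\cdot,y)$ belongs to $\mathcal{P}(\frg)$ and its contraction is $-\Ric'(y)$. Hence (1) follows from Galaev's result.

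By pair symmetry, the hypothesis in (2) says that $TL+L^{\ast}T=0$ for all $T\in\frg$. For $T=J$ this means that $S=JL$ is symmetric. For general $T$ it then says that $S$ commutes with $JT$. Thus $S$ commutes with $[J\frg,J\frg]=[\frg,\frg]$, and so $(SJ-JS)T=0$ for $T\in[\frg,\frg]$. Since $[\frg,\frg]$ has no non-zero fixed vectors, $S$ commutes with $J$, and therefore with $\frg$. By irreducibility, $S$ is a multiple of the identity.
\end{proof}

\begin{theorem}
\label{thm:typeIII}
If a spatially compact Lorentzian manifold is of type III, then every coupled ideal $\frg_j$ is the full unitary algebra $\fru(k_j)$.
\end{theorem}

\begin{proof}
Suppose that we are in case (1) of Proposition \ref{prop:coupled} and that the holonomy algebra of $\cS_1$ is a proper subalgebra of $\fru(k)$. By Lemma \ref{lemma:algebra}, $R_{\circ}$ is the only curvature tensor with values in this algebra whose Ricci tensor is the metric. It therefore defines a parallel tensor on $\cS_1$, which we extend by zero to $V^{\perp}$.

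By \eqref{eq:nu}, the restriction of $R$ to $\cS_1$ is Ricci-flat, hence zero. Lemmas \ref{lemma:coupled} and \ref{lemma:algebra} then give a section $y$ of $\cS_1$ such that:
\begin{equation*}
R^{\cS_1}(X,A)=u(A)\,R_{\circ}(X,y)\, ,\qquad X\in V^{\perp}\, .
\end{equation*}
For $X\in V^{\perp}$, set $LX=\nS_Xy+\omega(X)y$. The second Bianchi identity, evaluated on $(X,Y,Z)$, reads:
\begin{equation*}
R_{\circ}(Y,LX)=R_{\circ}(X,LY)\, ,\qquad X,Y\in V^{\perp}\, .
\end{equation*}
Hence $L$ vanishes on the vectors orthogonal to $\cS_1$, and Lemma \ref{lemma:algebra} gives $L=cJ$ for a function $c$. The connection $\nS+\omega$ on $\cS_1$ is flat along the leaves. Differentiating $L=cJ$ we thus obtain $(\dd c+c\,\omega)\wedge J=0$ on $V^{\perp}$. As $J$ has rank at least two, $\dd c+c\,\omega$ vanishes on $V^{\perp}$.

If $c\not\equiv0$, then $(\{c\neq0\},\vert c\vert)$ is a parallel normalization. The section $Y_0=-Jy/c$ has the property that $\nS_XY_0$ is the orthogonal projection of $X\in V^{\perp}$ to $\cS_1$. For $Y=Y_0/\sqrt{1+\vert Y_0\vert^2}$ we compute:
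\begin{equation*}
\dv Y=\frac{2k+(2k-1)\vert Y_0\vert^2}{(1+\vert Y_0\vert^2)^{3/2}}>0\, ,
\end{equation*}
which contradicts Proposition \ref{prop:divergence}. Therefore $L=0$.

Since $\rho\not\equiv0$, the section $y$ does not vanish identically. Then $(\{y\neq0\},\vert y\vert)$ is a parallel normalization, and $E=Jy/\vert y\vert$ is parallel along the leaves. By the normalization of $R_{\circ}$ we have:
\begin{equation*}
\dd\omega(E,Z_0)=c_1\,\rho(E,Z_0)=c_1\neq0\, .
\end{equation*}
This contradicts Corollary \ref{cor:noaffine}.
\end{proof}

\section{Classification of the holonomy algebras}
\label{sec:classification}

In this section we realize the algebras which have not been excluded and collect our results.

\subsection{A family of examples}

The following ansatz is standard \cite{Baum,GalaevMetrics}, and its use for types I and II is well known. We only need to check that it is compatible with compactness. Let $(N,g_N)$ be a closed Riemannian $n$-manifold, let $\alpha$ be a one-form on $N$, and let $H_0,H_1\in C^{\infty}(N)$ and $\epsilon\in\{0,1\}$. On $S^1\times\RR\times N$, with coordinates $s$ and $v$ on the first two factors, consider:
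\begin{equation}
\label{eq:ansatz}
g=2\,\dd s\,(\dd v+\alpha)+\big(H_0+vH_1+\epsilon(1-\cos v)\big)\,\dd s^2+g_N\, .
\end{equation}
Define the endomorphism $\mathsf{F}$ of $TN$ by $g_N(\mathsf{F}X,Y)=\dd\alpha(X,Y)$. The vector field $V=\partial_v$ spans a parallel null line bundle. Identifying $\cS$ with the pull-back of $TN$, the Koszul formula gives:
\begin{equation}
\label{eq:connectionexample}
\omega=\tfrac12(H_1+\epsilon\sin v)\,\dd s\, ,\qquad \nS=\nabla^{g_N}+\tfrac12\,\dd s\otimes\mathsf{F}\, .
\end{equation}

We always arrange that $H_0>\vert\alpha\vert^2$, and that $H_0$ has non-degenerate Hessian at some point near which $\alpha$ and $H_1$ vanish. At that point $R(X,\partial_s)$ is the null rotation defined, up to sign, by $\frac12\nabla^{g_N}_X\dd H_0$. Hence the holonomy algebra contains $\RR^n$. It is thus the semidirect product of $\RR^n$ with the holonomy algebra of the connection \eqref{eq:connectionexample} on $\RR V\oplus\cS$.

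The condition $H_0>\vert\alpha\vert^2$ makes $\Sigma=\{v=0\}$ spacelike, and $v$ is a time function on a slab $\{\vert v\vert<\delta\}$. The Cauchy development of $\Sigma$ in this slab is an open spatially compact manifold \cite[Chapter 14]{ONeill}. In the examples below, the holonomy algebra is generated by the curvature at points of $\Sigma$ and by parallel transport within $\Sigma$. It therefore does not change when we restrict to this development.

\begin{example}
\label{ex:uncoupled}
Let $\frg\subset\so(n)$ be a Riemannian holonomy algebra. It is the holonomy algebra of a product $N$ of flat tori, compact symmetric spaces, and closed manifolds with holonomy $\mathrm{SU}(k)$, $\mathrm{Sp}(k)$, $\mathrm{G}_2$ or $\mathrm{Spin}(7)$, see \cite{Joyce}. Take $\alpha=0$ and $H_1=0$. By \eqref{eq:connectionexample}, the holonomy algebra of $g$ is $\frg\ltimes\RR^n$ if $\epsilon=0$, and $(\RR\oplus\frg)\ltimes\RR^n$ if $\epsilon=1$. In both cases $g$ descends to the closed manifold $T^2\times N$.
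\end{example}

\begin{example}
\label{ex:coupled}
Consider an algebra of type III whose coupled ideals are $\fru(k_1),\dots,\fru(k_p)$. Take:
\begin{equation*}
N=N'\times T^{2k_1}\times\dots\times T^{2k_p}\, ,
\end{equation*}
where the tori are flat and K\"ahler, and the closed manifold $N'$ realizes the remaining summands of $\frg$, including the trivial one. For functions $f_j$ on $T^{2k_j}$, set:
\begin{equation*}
\alpha=\sum_j\dd f_j\circ J_j\, ,\qquad H_1=\varphi(\mathsf{F})\, ,\qquad \epsilon=0\, .
\end{equation*}
The definition of $H_1$ makes sense because $\dd\alpha$ is of type $(1,1)$, so that $\mathsf{F}$ takes values in $\bigoplus_j\fru(k_j)$. By \eqref{eq:connectionexample}, the connection on $\RR V\oplus\cS$ reduces to the graph of $\varphi$.

For $X$ a parallel vector field on $T^{2k_j}$, the curvature $R^{\cS}(X,\partial_s)=\frac12\nabla_X\mathsf{F}$ is given by the complex Hessian of $X(f_j)$. This Hessian can be prescribed at finitely many points, so we can choose $f_j$, with small support, such that its values span $\fru(k_j)$. The holonomy algebra of $\RR V\oplus\cS$ is then the whole graph of $\varphi$, and $g$ has the prescribed holonomy algebra. The term $vH_1$ prevents $g$ from descending to a quotient in which $v$ is periodic, in agreement with Theorem \ref{thm:affine}.
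\end{example}

\subsection{The classification}

\begin{theorem}
\label{thm:classification}
A subalgebra of $\so(1,n+1)$ is the holonomy algebra of a closed (respectively, spatially compact) Lorentzian manifold if and only if it is the direct sum of a Riemannian holonomy algebra and a Lorentzian summand allowed by the following table:

\renewcommand{\arraystretch}{1.4}
\begin{center}
\begin{tabular}{|p{7cm}|c|c|}
\hline
\emph{Lorentzian summand} & \emph{Closed} & \emph{Spatially compact}\\ \hline
Zero on a timelike line, or $\so(1,k)$ & Allowed & Allowed\\ \hline
Type I & Allowed & Allowed\\ \hline
Type II & Allowed & Allowed\\ \hline
Type III, every coupled ideal equal to $\fru(k_j)$ & Not allowed & Allowed\\ \hline
Type III, all other cases & Not allowed & Not allowed\\ \hline
Type IV & Not allowed & Not allowed\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Necessity follows from Theorems \ref{thm:local}, \ref{thm:affine}, \ref{thm:typeIV} and \ref{thm:typeIII}. For sufficiency, any Riemannian summand can be added by taking the product with a closed Riemannian manifold, so it is enough to realize the Lorentzian summand. Types I, II and III are covered by Examples \ref{ex:uncoupled} and \ref{ex:coupled}. The zero algebra is realized by a timelike circle or line. The algebra $\so(1,k)$ is realized by de Sitter space, which is spatially compact, and by a flat torus into which a small open piece of de Sitter space has been glued with a cut-off function.
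\end{proof}

\begin{corollary}
\label{cor:closed}
The restricted holonomy group of a closed Lorentzian manifold is a closed subgroup of the Lorentz group.
\end{corollary}

\begin{proof}
Restricted Riemannian holonomy groups are compact. The groups $\mathrm{SO}_0(1,k)$, $(\RR_{>0}\times G)\ltimes\RR^k$ and $G\ltimes\RR^k$ are closed whenever $G$ is compact. Hence the claim follows from Theorem \ref{thm:classification}.
\end{proof}

\begin{remark}
Corollary \ref{cor:closed} fails for spatially compact manifolds. In Example \ref{ex:coupled}, take $\frg=\fru(1)\oplus\fru(1)$ and $\varphi(aJ_1+a'J_2)=a+\sqrt2\,a'$. The elements of the restricted holonomy group with trivial boost then project to a dense proper subgroup of $\mathrm{U}(1)\times\mathrm{U}(1)$. We also stress that Theorem \ref{thm:classification} concerns the identity component of the holonomy group. We have not determined which disconnected groups occur, a question for which we refer to \cite{BLL}.
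\end{remark}

\end{document}
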